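\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sig}{{\bm\sigma}}
\newcommand{\ta}{{\bm\tau}}
\newcommand{\U}{{\sf U}}
\newcommand{\PoA}{\mathrm{PoA}}
\newcommand{\LPoA}{\mathrm{LPoA}}

\title{The Exact Price of Anarchy and the Limits of Locality\\ in Swap Schelling Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In a Swap Schelling Game, agents of several types fill the vertices of a graph, and two agents trade places if both obtain a larger fraction of neighbors of their own type. Bilò, Bilò, Lenzner and Molitor bounded the Price of Anarchy of these games on arbitrary graphs. They also introduced a local variant, in which only neighbors may swap, and asked whether it always has an equilibrium and whether its dynamics always converge.

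We determine the Price of Anarchy for two types on arbitrary graphs exactly, for all sizes of the two types. In particular, its maximum over all balanced games is $667/324$, where the previous upper bound was $3$. For local swaps we obtain the exact value for balanced games and the asymptotic value in general. Moreover, we answer both questions in the negative. Local equilibria may fail to exist, deciding their existence is NP-complete, and convergence is guaranteed for maximum degree four but not for maximum degree five.
\end{abstract}

\section{Introduction}

Schelling's model~\cite{Sch69,Sch71} explains residential segregation as the outcome of individual moves by residents who care about the composition of their neighborhood. In its game-theoretic versions~\cite{CLM18,E+19,El+19,A+20}, the city is a graph and the residents choose their locations strategically. If no location is vacant, a resident can move only by finding a partner for a swap.

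For this setting, Bilò, Bilò, Lenzner and Molitor~\cite{BBLM} studied how the graph affects the existence and the quality of equilibria, and what changes if swaps are confined to neighbors. Their work leaves two gaps for arbitrary graphs. The Price of Anarchy is bounded but not determined, and it is open whether locality guarantees stability. We close both.

\subsection{Model, Definitions and Notation}

Let $G=(V,E)$ be a connected simple graph with $n$ vertices. We write $\delta_v$ for the degree of $v$ and $\Delta$ for the maximum degree. A \emph{leaf} is a vertex of degree $1$. We set $1_{uv}=1$ if $u$ and $v$ are adjacent and $1_{uv}=0$ otherwise.

A \emph{Swap Schelling Game with $k$ types ($k$-SSG)} consists of $G$ and $n$ agents, partitioned into $k$ nonempty types, which we call colors. A \emph{strategy profile} $\sig$ puts one agent on each vertex, and we identify it with the resulting coloring of $V$. The \emph{utility} $\U_v(\sig)$ of the agent on $v$ is the fraction of neighbors of $v$ that have the color of $v$. We write $\U_v$ when $\sig$ is clear. The \emph{social welfare} is $\U(\sig)=\sum_v\U_v(\sig)$.

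A swap of two agents is \emph{profitable} if it strictly increases both utilities, which requires different colors. It is \emph{local} if the agents are adjacent. A profile is an \emph{equilibrium} if it has no profitable swap, and a \emph{local equilibrium} if it has no profitable local swap. The \emph{local $k$-SSG} allows only local swaps. A game has the \emph{finite improvement property (FIP)} if it admits no infinite sequence of allowed profitable swaps.

For $k=2$ there are $o$ orange and $b$ blue agents, with $o\le b$. The game is \emph{balanced} if $o=b$. The \emph{Price of Anarchy} $\PoA(o,b)$ is the maximum of $\U(\ta)/\U(\sig)$ over all connected graphs on $n=o+b$ vertices, all profiles $\ta$ and all equilibria $\sig$. The \emph{Local Price of Anarchy} $\LPoA(o,b)$ is defined in the same way with local equilibria. For $o=1$ and $n\ge3$ both are infinite, as the star shows, so we assume $o\ge2$ when we study them.

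\subsection{Related Work}

Strategic versions of Schelling's model were analyzed by Chauhan et al.~\cite{CLM18}, Echzell et al.~\cite{E+19} and Elkind et al.~\cite{El+19}. In particular, the number of monochromatic edges is a potential on regular graphs~\cite{E+19}.

The swap game considered here is due to Agarwal et al.~\cite{A+20}. They showed that equilibria may fail to exist on trees, and that deciding existence is NP-complete in the presence of immobile agents. Kreisel et al.~\cite{K+22} proved hardness without such agents. For balanced $2$-SSGs, Agarwal et al.\ gave the upper bound $4$ on the Price of Anarchy and a family of instances whose ratio reaches $667/324$.

The closest work is that of Bilò et al.~\cite{BBLM}, whose results we number as in the arXiv version. Their Theorem~3.1 states that
\[
\PoA(o,b)\le\frac{n-\frac1o-\frac1b}{o-1},
\]
which gives $\min\{3,2+\frac4n\}$ for balanced games. For local swaps, they showed that equilibria exist on trees and that the $2$-SSG has the FIP on $8$-grids. They left existence and the FIP on arbitrary graphs open, and reported simulations suggesting that both hold.

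Our non-existence proof uses the discrepancy of set systems. Discrepancy was used to rule out approximate pure equilibria in Lipschitz games by Azrieli and Shmaya~\cite{AS13}. The amplification step in our reduction follows Charikar, Newman and Nikolov~\cite{CNN11}.

\subsection{Our Contribution}

Our main result (Theorem~\ref{thm:poa}) is that, for all $2\le o\le b$,
\begin{equation}\label{eq:f}
\PoA(o,b)=f(o,b):=\frac{n-1-\frac1{o-1}-\frac2{b+1}}{o-1+\frac1{b+1}}.
\end{equation}
The extremal graph is that of Agarwal et al.~\cite{A+20}, adapted to unequal type sizes. The new part is the matching upper bound. Its proof compares an equilibrium directly with the optimum, instead of bounding the two separately.

For local swaps, we show that equilibria need not exist for any $k\ge2$. It is even NP-hard to distinguish games that have an equilibrium from games that have no local equilibrium. We also find the maximum degree at which the FIP breaks down, and we determine the Local Price of Anarchy. See Table~\ref{tbl}.

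\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{@{}llll@{}}
\toprule
Arbitrary graphs & Previously & This paper & \\
\midrule
$\PoA(o,b)$ & $\le (n-\frac1o-\frac1b)/(o-1)$ & $f(o,b)$ & Thm.~\ref{thm:poa}\\
$\max_o\PoA(o,o)$ & in $[\frac{667}{324},3]$ & $\frac{667}{324}$ & Cor.~\ref{cor:bal}\\
$\LPoA(o,o)$ & $\le 2n-\frac8n$ & $2n-9+\frac{32}{n+4}$ & Thm.~\ref{thm:lpoa}\\
$\LPoA(o,b)$ & bounds in terms of degrees & $\sim\max\bigl\{2n,\frac{n^2}{(o-1+\sqrt{o-1})^2}\bigr\}$ & Thm.~\ref{thm:lpoa}\\
Local equilibria exist & open & not always; NP-complete & Thm.~\ref{thm:np}\\
Local FIP & open & holds for $\Delta\le4$, fails for $\Delta=5$ & Thm.~\ref{thm:fip}\\
\bottomrule
\end{tabular}
\caption{Overview of the results. The previous bounds are from~\cite{A+20,BBLM}.}\label{tbl}
\end{table}

\section{Equilibrium Existence and Dynamics}

We first recall when a swap is profitable. For vertices $u,v$ of different colors, define their \emph{gap} as $g(u,v)=1-\U_u-\U_v$.

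\begin{lemma}[{\cite[Lemma~2.1]{BBLM}}]\label{lem:gap}
In a $2$-SSG, the swap of differently colored vertices $u$ and $v$ is not profitable if and only if $g(u,v)\le 1_{uv}/\min\{\delta_u,\delta_v\}$.
\end{lemma}

\begin{proof}
The two agents gain $g(u,v)-1_{uv}/\delta_v$ and $g(u,v)-1_{uv}/\delta_u$.
\end{proof}

For any $k$, a profitable local swap cannot involve a leaf, since the agent moving to the leaf would get utility $0$. This observation extends the potential argument of~\cite{E+19,BBLM} to maximum degree four. It does not extend further.

\begin{theorem}\label{thm:fip}
Let $k\ge2$. Every local $k$-SSG with $\Delta\le4$ has the FIP and converges within $|E|$ swaps. There is a local $k$-SSG with $\Delta=5$ that does not have the FIP. For $k=2$ it is balanced and has $16$ vertices.
\end{theorem}

\begin{proof}
Let $\Delta\le4$ and consider a profitable local swap of $u$ and $v$, where $2\le\delta_u\le\delta_v$. The agent moving to $v$ strictly increases her number of neighbors of her own color. For the other agent, let this number change from $a$ to $a'$, so that $a'/\delta_u>a/\delta_v$. If $\delta_v\le\delta_u+1$, this implies $a'\ge a$. Otherwise $(\delta_u,\delta_v)=(2,4)$, and then $a'=1\ge a$. Thus the number of monochromatic edges increases.

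For the second claim, take vertices $u_{i,j},v_{i,j},r_j,s_j$ for $i\in\mathbb Z_3$ and $j\in\{1,2\}$. Join each $v_{i,j}$ to $u_{i,j}$, $u_{i+1,1}$, $u_{i+1,2}$, $r_j$ and $s_j$. The vertices $v_{i,j}$ have degree $5$ and all others have degree $3$. Consider the profiles of the following form: $r_1,r_2$ are orange, $s_1,s_2$ are blue, and for each $i$ the vertices $v_{i,1},v_{i,2}$ have a common color $c_i$, while $u_{i,1},u_{i,2}$ have the other color.

In such a profile, $c_{i-1}=c_i$ for some $i$. Swap $u_{i,j}$ with $v_{i,j}$, first for $j=1$ and then for $j=2$. Each time, one agent improves from $0$ to at least $\frac15$, and the other improves from at most $\frac35$ to $\frac23$. The resulting profile has the same form, so the process never ends. For $k>2$, attach to $r_1$ a path of $k-2$ vertices that carry the additional colors.
\end{proof}

We now construct games without local equilibria. Fix $k\ge2$. Besides orange and blue, we use $k-2$ types with one agent each, and we call these agents \emph{gray}. For a function $x$ and a set $P$, write $x(P)=\sum_{v\in P}x_v$. The next lemma ties local equilibria to colorings of small discrepancy.

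\begin{lemma}\label{lem:reduction}
Given a nonempty set $X$ of even size and subsets $P_1,\dots,P_m\subseteq X$, with $m\ge1$, one can construct in polynomial time a $k$-SSG with the following properties.
\begin{itemize}
\item[(i)] If some $x\in\{-1,1\}^X$ satisfies $x(X)=0$ and $x(P_i)=0$ for all $i$, then the game has an equilibrium.
\item[(ii)] If the game has a local equilibrium, then some $x\in\{-1,0,1\}^X$ with at most $k-2$ zeros satisfies $\sum_{i=1}^m x(P_i)^2\le 9k^2m+3k|X|$.
\end{itemize}
\end{lemma}

The idea is to force both colors into every layer of a long chain. The vertices of a two-colored layer must see an almost balanced neighborhood. If $P_i$ has a surplus of one color, the layers attached to $P_i$ must therefore compensate with a surplus of the other color, and this makes the majority in $P_i$ unhappy.

\begin{proof}
\textbf{The core.} Let $q=64km^2+|X|$. Besides $X$, take disjoint vertex sets $F$, $Y_1,\dots,Y_{4m}$, $Z^+$, $Z^-$ with
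\[
|F|=q^2,\qquad |Y_j|=6kqj,\qquad |Z^+|=|Z^-|=k.
\]
Let $R$ be the union of all these sets, including $X$. Its size
\[
\rho=q^2+12kqm(4m+1)+|X|+2k
\]
is even, and the choice of $q$ gives
\begin{equation}\label{eq:F}
|R\setminus F|\le\rho/2-k.
\end{equation}
Add a set $A$ of $4\rho^2$ vertices. The \emph{core} is $K=R\cup A$, and the number of orange agents is $o=|A|+\rho/2$. Put $Z=Z^+\cup Z^-$, $T=Y_{4m}$ and $B_i=Y_{4i-3}\cup\dots\cup Y_{4i}$. The core has the following edges.
\begin{itemize}
\item Split $F$ into $q$ cells of size $q$ and $Y_1$ into $q$ cells of size $6k$. Join the $\ell$-th cell of $F$ completely to the $\ell$-th cell of $Y_1$, for each $\ell$.
\item Join completely $Y_j$ to $Y_{j+1}$ for each $j<4m$, $P_i$ to $B_i$ for each $i$, and $T$ to $A$.
\item Join each vertex of $Z$ to all other vertices of $K$.
\end{itemize}
Let $d_v$ be the degree of $v$ inside $K$. Call the vertices of $R\setminus(Z\cup T)$ \emph{ordinary}. They satisfy $d_v<\rho$. Define weights
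\[
w_v=\begin{cases}
d_v&\text{if $v$ is ordinary},\\
d_v+|A|&\text{if }v\in T,\\
2o-4\rho&\text{if }v\in Z^+,\\
2o+4\rho&\text{if }v\in Z^-,\\
1&\text{if }v\in A.
\end{cases}
\]
All weights lie in $[1,3o]$, and those on $T$ lie in $[2o-\rho,2o]$.

\medskip\noindent\textbf{The remaining vertices.} Let $\gamma=o+k$. For each $2$-subset $\{i,j\}$ of $\{1,\dots,4\gamma\}$, create $\gamma$ vertices, and let $D$ be the set of all these vertices. Put $M=|K|+|D|$ and $N=3o\gamma M$. Add a clique $S$, partitioned into sets $S_1,\dots,S_{4\gamma}$ of size $N$. Join each vertex created for $\{i,j\}$ to all of $K\cup S_i\cup S_j$. Finally, join each $v\in K$ to $Mw_v-d_v-|D|\ge0$ arbitrary vertices of $S$. The graph is connected and has polynomial size, and
\begin{equation}\label{eq:deg}
\delta_v=Mw_v\le N/\gamma\ \text{ on }K,\qquad 2N\le\delta_v\le3N\ \text{ on }D,\qquad \delta_v\ge3\gamma N\ \text{ on }S.
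\end{equation}
All agents that are neither orange nor gray are blue. Given a profile, $a_v$ denotes the number of orange neighbors of $v$.

\medskip\noindent\textbf{Proof of (i).} Color orange all of $A\cup Z^+$, the vertices of $X$ with $x_v=1$, half of each cell of $F$ and of $Y_1$, and half of each other $Y_j$. These are exactly $o$ vertices. Put the gray agents in $S$.

We have $a_v=w_v/2$ on ordinary vertices and on $T$, $a_v>w_v/2$ on $A\cup Z^+$, and $a_v<w_v/2$ on $Z^-$. Outside $K$ we have $a_v/\delta_v\le o/(2N)<1/(2M)$. So every orange agent has utility at least $1/(2M)$, and she would get at most $1/(2M)$ on any non-orange vertex. Gray agents always have utility $0$. Hence no swap is profitable.

\medskip\noindent\textbf{Proof of (ii).} Fix a local equilibrium. Set $x_v=1,-1,0$ if $v$ is orange, blue, gray, respectively.

\medskip\noindent\emph{Step 1: all orange agents are in $K$.} There are only $\gamma-2$ non-blue agents, so any $\gamma$ vertices include a blue one. In particular, $K$ contains a blue vertex. Moreover, the following situation cannot occur:
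\begin{quote}
$(\ast)$ an orange $u$ is adjacent to a blue $v$ with $a_v\ge2$ and $\delta_u\ge\gamma\delta_v$.
\end{quote}
Indeed, by swapping, the orange agent would improve from less than $o/\delta_u<1/\delta_v$ to at least $1/\delta_v$. The blue agent would improve from at most $1-2/\delta_v$ to at least $1-\gamma/\delta_u\ge1-1/\delta_v$.

Two orange vertices in $S$ would have a common blue neighbor in $D$, and two in $D$ would have one in $K$. By~\eqref{eq:deg}, both cases are instances of $(\ast)$. So $K$ contains an orange vertex. Now even one orange vertex in $S$ gives $(\ast)$, since it has a blue neighbor in $D$, and this neighbor is adjacent to all of $K$. Finally, $Z$ contains a non-gray vertex, so some blue vertex of $K$ has an orange neighbor in $K$. Any orange vertex in $D$ would again give $(\ast)$.

\medskip\noindent\emph{Step 2: four consequences of stability.} For adjacent $u,v\in K$, with $u$ orange and $v$ blue, we have
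\begin{equation}\label{eq:stable}
\frac{a_v-1}{w_v}\le\frac{a_u+k}{w_u}.
\end{equation}
Otherwise the orange agent would improve from $a_u/\delta_u$ to $(a_v-1)/\delta_v$, and the blue agent from at most $1-a_v/\delta_v$ to at least $1-(a_u+k-1)/\delta_u$.

By Step~1, $a_z=o$ for blue $z\in Z$, $a_z=o-1$ for orange $z\in Z$, and $o-\rho\le a_v\le o$ for $v\in T$. Let $h_v$ be the sum of $x$ over the neighbors of $v$ in $K$. Call an ordinary vertex $v$ \emph{content} if $x_vh_v\ge-2k$. Using $o\ge4\rho^2$ and $\rho>2k$, we obtain the following.
\begin{itemize}
\item[(a)] \emph{If $Z^+$ has a blue vertex, then $T$ has no orange vertex.} Otherwise~\eqref{eq:stable} gives $\frac{o-1}{2o-4\rho}\le\frac{o+k}{2o-\rho}$. This rearranges to $o(3\rho-2k-2)+(4k+1)\rho\le0$, which is false.
\item[(b)] \emph{If $Z^-$ has an orange vertex, then $T$ has no blue vertex.} Otherwise~\eqref{eq:stable} gives $\frac{o-\rho-1}{2o}\le\frac{o+k-1}{2o+4\rho}$. This rearranges to $o(\rho-k)\le2\rho(\rho+1)$, which is false.
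\item[(c)] \emph{If $Z$ has a blue vertex, then every ordinary orange vertex $u$ is content.} By~\eqref{eq:stable}, $2(a_u+k)\ge d_u\frac{o-1}{o+2\rho}>d_u-1$. By integrality, $h_u\ge2a_u-d_u\ge-2k$.
\item[(d)] \emph{If $Z$ has an orange vertex, then every ordinary blue vertex $v$ is content.} By~\eqref{eq:stable}, $2(a_v-1)\le d_v\frac{o+k-1}{o-2\rho}<d_v+1$. By integrality, $h_v\le2a_v-d_v+(k-2)\le k$.
\end{itemize}

\noindent\emph{Step 3: every $Y_j$ contains both orange and blue.} Put $Y_0=F$. For $v\in Y_j$ with $0\le j<4m$, call its neighbors in $Y_{j+1}$ \emph{forward}. They outnumber its other neighbors in $K$ by at least $4k$: the difference is $6k-2k$ for $j=0$, and at least $12kq-q-|X|-2k$ for $j\ge1$. If $v$ is orange or blue and has no forward neighbor of its own color, then $x_vh_v\le-4k+(k-2)$, so $v$ is not content. Thus the following holds for both orange and blue: if the color occurs in $F$ and all its ordinary vertices are content, then it occurs in every $Y_j$.

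At least $o-|A|=\rho/2$ orange agents are in $R$, so $F$ has an orange vertex by~\eqref{eq:F}. If $Z^+$ had a blue vertex, then by (c) orange would occur in $T$, contradicting (a). Hence $Z^+$ has no blue vertex, and therefore it has at least two orange ones.

A blue $v\in A$ would now have $a_v\ge2$, and~\eqref{eq:stable} would give $1\le\frac{o+k-1}{2o-4\rho}$, which is false. So all blue vertices of $K$ lie in $R$. There are at least $|K|-o-(k-2)=\rho/2-k+2$ of them, so $F$ has a blue vertex by~\eqref{eq:F}. By (d), blue occurs in every $Y_j$.

By (b), $Z^-$ has no orange vertex, so it has a blue one. By (c), orange occurs in every $Y_j$ as well. We have also shown that all ordinary vertices are content and that $|x(Z)|\le k$.

\medskip\noindent\emph{Step 4: the discrepancy bound.} Let $j\in\{4i-2,4i-1\}$. All vertices of $Y_j$ are ordinary and have the same neighborhood in $K$. Since $Y_j$ contains a content vertex of each color,
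\[
|x(Y_{j-1})+x(Y_{j+1})+x(P_i)+x(Z)|\le2k.
\]
Combining the two values of $j$ gives $|x(B_i)+2x(P_i)|\le6k$, and hence
\[
x(P_i)\,x(B_i)\le-2x(P_i)^2+6k|x(P_i)|\le-x(P_i)^2+9k^2.
\]
On the other hand, every $v\in X$ is content, so $x_v\sum_{i:\,v\in P_i}x(B_i)\ge-3k$. Summing over $v\in X$ yields
\[
-3k|X|\le\sum_{i=1}^m x(P_i)\,x(B_i)\le9k^2m-\sum_{i=1}^m x(P_i)^2.\qedhere
\]
\end{proof}

It remains to separate the two cases of the lemma. We use the fact that it is NP-hard to decide, for subsets $C_1,\dots,C_r$ of a finite set $\Omega$, whether some $\chi\in\{-1,1\}^\Omega$ satisfies $\chi(C_s)=0$ for all $s$~\cite{CNN11}.

\begin{theorem}\label{thm:np}
For every $k\ge2$, there is a $k$-SSG without a local equilibrium, and deciding whether a $k$-SSG has a local equilibrium is NP-complete. It is even NP-hard to distinguish games that have an equilibrium from games that have no local equilibrium.
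\end{theorem}

\begin{proof}
Membership in NP is clear. Given $\Omega$ and $C_1,\dots,C_r$, let $t=2^e$ be the least power of two greater than $36k^2r+6k|\Omega|+k$. Apply Lemma~\ref{lem:reduction} to $X=\Omega\times\mathbb F_2^e$ and the $m=2rt$ sets
\[
C_s\times\{\beta:\langle\alpha,\beta\rangle=c\},\qquad 1\le s\le r,\quad\alpha\in\mathbb F_2^e,\quad c\in\mathbb F_2.
\]
If a suitable $\chi$ exists, then $x_{(\omega,\beta)}=(-1)^{\beta_1}\chi_\omega$ meets the conditions of part (i), and the game has an equilibrium.

Suppose that no such $\chi$ exists, and let $x\in\{-1,0,1\}^X$ have at most $k-2$ zeros. Put $z_s(\beta)=x(C_s\times\{\beta\})$. For at least $t-k$ values of $\beta$, the function $x$ has no zero on $\Omega\times\{\beta\}$, and then $z_s(\beta)\ne0$ for some $s$. Apply $y_0^2+y_1^2\ge\frac12(y_0-y_1)^2$ to the two values of $c$, and then Parseval's identity. This gives
\[
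\sum_i x(P_i)^2\ge\frac12\sum_{s,\alpha}\Bigl(\sum_\beta(-1)^{\langle\alpha,\beta\rangle}z_s(\beta)\Bigr)^2=\frac t2\sum_{s,\beta}z_s(\beta)^2\ge\frac{t(t-k)}2>9k^2m+3k|X|.
\]
By part (ii), the game has no local equilibrium. The input $r=1$, $\Omega=C_1=\{1\}$ gives a specific such game.
\end{proof}

\section{Price of Anarchy}

From now on, $k=2$ and $2\le o\le b$. We write $W=\U(\sig)$ for the welfare of the (local) equilibrium under consideration. The \emph{loss} of a vertex is $1$ minus its utility. For a profile $\ta$ with set $E_\ta$ of bichromatic edges, the total loss is
\begin{equation}\label{eq:loss}
L=n-\U(\ta)=\sum_{uv\in E_\ta}\Bigl(\frac1{\delta_u}+\frac1{\delta_v}\Bigr)\ge\frac1o+\frac1b.
\end{equation}
The inequality, used also in~\cite{BBLM}, holds because the orange end of a bichromatic edge loses at least $\frac1o$ and the blue end loses at least $\frac1b$.

\subsection{Arbitrary Swaps}

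Call a profile a \emph{broom} if all agents of a type of size $b$ occupy leaves with a common neighbor. We will see that the worst equilibria are brooms, so we treat these first.

\begin{lemma}\label{lem:broom}
If $\sig$ is a broom, then $\U(\ta)\le f(o,b)\,W$ for every profile $\ta$. Equality holds for some graph, some broom equilibrium $\sig$ and some $\ta$.
\end{lemma}

\begin{proof}
We may assume that the $b$ leaves are blue. Their common neighbor $u$ has $a\ge1$ orange neighbors, so
\[
W=o-1+\frac a{a+b}\ge o-1+\frac1{b+1}.
\]
We must show that $L\ge L_0:=1+\frac1{o-1}+\frac2{b+1}$. The color class of $\ta$ that does not contain $u$ has at least $o$ vertices. So it contains $r\ge1$ of the $b$ leaves, and each of these loses $1$.

If $r=1$, this class contains all $o-1$ vertices other than $u$ and the $b$ leaves. Then $u$ loses $\frac{a+1}{a+b}\ge\frac2{b+1}$. One of these $o-1$ vertices is adjacent to $u$ and has degree at most $o-1$, so it loses at least $\frac1{o-1}$. Thus $L\ge L_0$.

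If $r\ge2$, then $L\ge2+\frac2{a+b}$. For $o=2$ we have $a=1$, and this bound equals $L_0$. For $o\ge3$ we have $L_0\le2$.

For equality, let the $o-1$ vertices form a clique and take $a=1$ and $r=1$. This broom is an equilibrium by Lemma~\ref{lem:gap}.
\end{proof}

Call a leaf \emph{stranded} if it has utility $0$.

\begin{lemma}\label{lem:leaf}
An equilibrium with a stranded leaf is a broom or satisfies $W\ge o+\frac1{b+1}$.
\end{lemma}

\begin{proof}
Let $u$ be the neighbor of a stranded leaf. By Lemma~\ref{lem:gap}, all other vertices of the color of $u$ have utility $1$. So every bichromatic edge contains $u$. By connectivity, $u$ has a neighbor of its own color, and thus $\U_u\ge\frac1{b+1}$.

If $u$ is blue and $b>o$, we are done. Otherwise we may assume that $u$ is orange, so the orange agents have total utility at least $o-1+\frac1{b+1}$. If no two blue vertices are adjacent, the profile is a broom. If two are adjacent, each of them has utility at least $\frac12$.
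\end{proof}

In an equilibrium without a stranded leaf, no bichromatic edge contains a leaf. Hence, by Lemma~\ref{lem:gap},
\begin{equation}\label{eq:half}
g(u,v)\le\tfrac12\quad\text{for all $u,v$ of different colors}.
\end{equation}
The next lemma shows that the welfare of such an equilibrium can fall below $o$ only if the game is balanced or nearly so.

\begin{lemma}\label{lem:unbalanced}
Let $b>o$, and let $\sig$ be an equilibrium without a stranded leaf. If $W<o$, then $b=o+1$, $o\ge3$ and $W\ge o-\frac13$.
\end{lemma}

\begin{proof}
Let $u$ and $v$ have minimum utility among the orange and the blue vertices, respectively, and put $g=g(u,v)$. For $z\in\{u,v\}$, let $a_z$ and $c_z$ be the numbers of neighbors of $z$ of the same and of the other color.

Since $o>W\ge o\U_u+b\U_v\ge o(1-g)$, we have $g>0$. So $u$ and $v$ are adjacent and $g\le1/\min\{\delta_u,\delta_v\}$. The $o-c_v$ orange vertices not adjacent to $v$ have utility at least $1-\U_v=\U_u+g$. Likewise, the $b-c_u$ blue vertices not adjacent to $u$ have utility at least $\U_v+g$. With $y=c_u+c_v-b$, this gives
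\begin{equation}\label{eq:W}
o>W\ge o\U_u+b\U_v+(o-c_v+b-c_u)g=o+(b-o)\U_v-yg.
\end{equation}
In particular, $y\ge1$.

Suppose that $g\le1/\delta_u$. Since $c_v\le o\le b-1$, we get $\U_v=c_u/\delta_u-g\ge(c_u-1)g\ge yg$, contradicting~\eqref{eq:W}. Therefore $g\le1/\delta_v$, and~\eqref{eq:W} yields
\begin{equation}\label{eq:y}
y>(b-o)a_v\ge a_v.
\end{equation}
The inequality $g\le1/\delta_v$ can be written as $\frac{a_u}{a_u+c_u}\ge\frac{c_v-1}{a_v+c_v}$, that is, $a_u(a_v+1)\ge c_u(c_v-1)$. Consequently,
\begin{equation}\label{eq:prod}
(o-1)y\ge(o-1)(a_v+1)\ge c_u(c_v-1)=(b-1)y+(b-1-c_u)(b-c_v).
\end{equation}
This is impossible if $c_u\le b-1$. Hence $c_u=b$ and $c_v=y$.

If $y=1$, then $a_v=0$ by~\eqref{eq:y}, and $v$ is a stranded leaf. So $y\ge2$. Now~\eqref{eq:prod} gives $(o-1)(a_v+1)\ge b(y-1)$, which together with~\eqref{eq:y} forces $a_v=y-1$ and $b=o+1$. The last inequality then reads $(o-1)y\ge(o+1)(y-1)$, so $o\ge2y-1\ge3$. Finally, $\delta_v=2y-1$, and~\eqref{eq:W} gives $W\ge o-\frac1{2y-1}\ge o-\frac13$.
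\end{proof}

For the remaining equilibria, we charge the deficit $o-W$ to the loss of the optimum. As in~\cite{A+20,BBLM}, we pair orange with blue agents. The difference is that we use only pairs that the optimum separates as well.

\begin{lemma}\label{lem:compare}
Let $b\ge3$, let $\sig$ be an equilibrium without a stranded leaf, and let $\U(\ta)>W$. Then
\[
\U(\ta)\le2W+b-o-\frac1b.
\]
If $o=b=3$ and $W<3$, then also $\U(\ta)\le\frac{16}9W$.
\end{lemma}

\begin{proof}
Utilities and gaps refer to $\sig$, and losses refer to $\ta$. Let $P$ and $Q$ be the sets of orange and blue vertices of $\sig$ that have the other color in $\ta$. Let $P'$ and $Q'$ be the sets of the remaining orange and blue vertices of $\sig$. Put $t=|P|=|Q|$. If $o=b$, we may exchange the colors of $\ta$ so that $t\le o/2$. Since $\U(\ta)\ne W$, we have $t\ge1$. Moreover, either $P'=\emptyset$ or $|Q'|=b-t\ge2$.

Let $\Gamma$ and $\Gamma'$ be the sums of $\max\{g(u,v),0\}$ over $P\times Q$ and over $P'\times Q'$. For any matching of all orange vertices to distinct blue vertices, $o-W$ is at most the sum of the gaps of the matched pairs. Averaging over all matchings of $P$ into $Q$ and of $P'$ into $Q'$ gives
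\begin{equation}\label{eq:avg}
o-W\le\Gamma/t+\Gamma'/2.
\end{equation}
Each pair that contributes to $\Gamma$ or $\Gamma'$ is an edge $uv\in E_\ta$. By Lemma~\ref{lem:gap}, its term in~\eqref{eq:loss} is at least $g(u,v)+1/\max\{\delta_u,\delta_v\}$.

Let $\mu=|E_\ta|\ge1$. Below, $\eta$ denotes a sum with one term for each edge of $E_\ta$, namely the reciprocal degree of one of its ends. All degrees are at most $\mu+b-1$, so
\[
\eta\ge\frac\mu{\mu+b-1}\ge\frac1b.
\]
If $t\ge2$, we obtain $L\ge\Gamma+\Gamma'+\eta\ge2(o-W)+\frac1b$.

Now let $t=1$, say $P=\{p\}$ and $Q=\{q\}$. By Lemma~\ref{lem:gap}, the vertices $p$ and $q$ together lose
\[
\U_p+\U_q+1_{pq}\Bigl(\frac1{\delta_p}+\frac1{\delta_q}\Bigr)\ge1+\frac{1_{pq}}{\max\{\delta_p,\delta_q\}}.
\]
Every edge of $E_\ta$ other than $pq$ either joins $P'$ to $Q'$, or joins $\{p,q\}$ to a third vertex $z$ and causes a loss of $1/\delta_z$ there. Hence
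\begin{equation}\label{eq:t1}
L\ge1+\Gamma'+\eta.
\end{equation}
Since $\Gamma\le\frac12$ by~\eqref{eq:half}, we again get $L\ge2(o-W)+\frac1b$. This is the first claim.

For $o=b=3$ we have $t=1$, and the second claim is equivalent to $L\ge\frac23+\frac{16}9(3-W)$. By~\eqref{eq:avg} and~\eqref{eq:t1}, it suffices to show $1+\eta\ge\frac23+\frac{16}9\Gamma$. This is clear if $\Gamma=0$. Otherwise $pq\in E_\ta$, and it suffices to show $\eta\ge\frac59$. Since $\U_p+\U_q\ge\frac12$, another edge of $E_\ta$ joins $\{p,q\}$ to a third vertex $z$. If $\mu\ge3$, then $\eta\ge\frac35$. If $\mu=2$, then $\delta_z\le3$ and $\delta_p,\delta_q\le4$, so $\eta\ge\frac13+\frac14$. Both values exceed $\frac59$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:poa}
For all $2\le o\le b$, we have $\PoA(o,b)=f(o,b)$, with $f$ as in~\eqref{eq:f}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:broom}, it remains to show $\U(\ta)\le f(o,b)W$ when the equilibrium $\sig$ is not a broom. As $f\ge1$ by that lemma, we may assume $\U(\ta)>W$. Suppose first that $b\ge3$. If $W\ge o$, then~\eqref{eq:loss} gives
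\begin{equation}\label{eq:c1}
\frac{\U(\ta)}W\le\frac{n-\frac1o-\frac1b}o.
\end{equation}
If $W<o$, then there is no stranded leaf by Lemma~\ref{lem:leaf}. Lemmas~\ref{lem:unbalanced} and~\ref{lem:compare} leave two cases:
\begin{align}
b=o:&\qquad\frac{\U(\ta)}W\le2-\frac1{o^2},\label{eq:c2}\\
b=o+1\ge4:&\qquad\frac{\U(\ta)}W\le2+\frac{1-1/b}{o-1/3}=2+\frac{3o}{(o+1)(3o-1)}.\label{eq:c3}
\end{align}
All three bounds are at most $n/o$. Clearing denominators shows that $f(o,b)\ge n/o$ is equivalent to
\[
b^2\ge3o+\frac{o(b+1)}{o-1}.
\]
This holds for $o=2$ and $b\ge4$. It also holds for $o\ge3$ and $b\ge5$, where the right side is at most $\frac92b+\frac32$. Five pairs $(o,b)$ remain.

\begin{itemize}
\item For $(4,4)$ we have $f=\frac{47}{24}$. The bounds~\eqref{eq:c1} and~\eqref{eq:c2} are $\frac{15}8$ and $\frac{31}{16}$, and both are smaller.
\item For $(3,4)$ we have $f=\frac{51}{22}$. The bounds~\eqref{eq:c1} and~\eqref{eq:c3} are $\frac{77}{36}$ and $\frac{73}{32}$, and both are smaller.
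\item For $(3,3)$ we have $f=\frac{16}9$. This equals the bound~\eqref{eq:c1}, and the case $W<3$ is covered by the second claim of Lemma~\ref{lem:compare}.
\item For $(2,3)$ we have $f=2$ and $W\ge2$, so we may assume $L<1$. As $\U(\ta)\le\frac{25}6$, it suffices to show $W\ge\frac{25}{12}$. By Lemma~\ref{lem:leaf}, we may assume that $\sig$ has no stranded leaf.

In $\ta$, some orange vertex $q$ has utility greater than $\frac12$, so it is a leaf with an orange neighbor $p$. A blue neighbor of $p$ loses at least $\frac13$. So $p$ loses less than $\frac23$, and $\delta_p=2$. In $\sig$, the vertices $p$ and $q$ have the same color, and it is blue because $\sig\ne\ta$. Thus $\U_q=1$. The vertex $p$ and an orange vertex not adjacent to it have total utility at least $1$. The last two vertices have total utility at least $\frac12$ by~\eqref{eq:half}. Hence $W\ge\frac52$.
\item For $(2,2)$, every utility is $0$ or $1/\delta_v$. Since $\sig$ is not optimal, some utility is $0$. Then both vertices of one color, say blue, have utility $0$, and $W\le2$. By Lemma~\ref{lem:leaf}, neither is a leaf, so both are adjacent to both orange vertices. The orange vertices then have utility at most $\frac13$, contradicting~\eqref{eq:half}.\qedhere
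\end{itemize}
\end{proof}

\begin{corollary}\label{cor:bal}
For balanced games, $\PoA(o,o)=2+\frac{o^2-5o+2}{o^2(o-1)}$. The maximum over all $o\ge2$ is $\frac{667}{324}$, attained only for $o=9$.
\end{corollary}

\begin{proof}
The formula is $f(o,o)$. Moreover,
\[
\frac{667}{324}-f(o,o)=\frac{(o-9)(19o^2-172o+72)}{324\,o^2(o-1)},
\]
and the quadratic factor is negative for $2\le o\le8$ and positive for $o\ge9$.
\end{proof}

\subsection{Local Swaps}

We finish with the Local Price of Anarchy. The first construction below is the double star of~\cite[Theorem~3.4]{BBLM}, and the upper bound refines the case distinction used there. That theorem states the lower bound $2n-8+\frac8n$ for balanced games, which for $n\ge20$ exceeds the value we obtain. The reason is that its proof takes the optimum of the double star to be $n-\frac4n$. However, every edge of this graph has an end of degree at most $2$, so the optimum is less than $n-\frac12$.

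\begin{theorem}\label{thm:lpoa}
Let $2\le o\le b$ and $s=o-1+\sqrt{o-1}$. Then, uniformly in $o$,
\[
\LPoA(o,b)=\bigl(1\pm O(n^{-1/2})\bigr)\max\Bigl\{2n,\frac{n^2}{s^2}\Bigr\}.
\]
For balanced games, $\LPoA(o,o)=2n-9+\frac{32}{n+4}$.
\end{theorem}

\begin{proof}
\textbf{Lower bounds.} Take a path $u,v,w$, with $u$ blue and $v,w$ orange. Attach $o-2$ orange leaves to $u$ and $b-1$ blue leaves to $w$. By Lemma~\ref{lem:gap}, this is a local equilibrium, and $W=\frac12+\frac1b$. The profile whose only bichromatic edge is $vw$ has $L=\frac12+\frac1b$. The ratio is $2n-1-\frac{4n}{b+2}\ge2n-9$, and for $o=b$ it equals $2n-9+\frac{32}{n+4}$.

The term $n^2/s^2$ matters only if $s<\sqrt n$, and then $o<\sqrt n$. Take an orange star on $o$ vertices. Attach $\lfloor b/s\rfloor$ blue leaves to each of its $o-1$ outer vertices. Attach the remaining blue leaves, of which there are at least $b\sqrt{o-1}/s$, to its center. Every bichromatic edge contains a leaf, so this is a local equilibrium, and
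\[
W\le(o-1)\frac sb+\sqrt{o-1}\,\frac sb=\frac{s^2}b.
\]
Coloring $o$ leaves orange and all other vertices blue gives $L\le2o$. So the ratio is at least $(n-2o)(n-o)/s^2$.

\medskip\noindent\textbf{Upper bounds.} Fix a local equilibrium. We distinguish two cases.

\emph{Case 1: every bichromatic edge contains a leaf.} The non-leaves induce a connected graph, so they all have the same color. Their color class is connected, and the other class consists of leaves. For $v$ in the former class, let $c_v$ be its number of neighbors of the other color, and let $a_v\ge1$ be its degree in a fixed spanning tree of the class. Then $\U_v\ge a_v/(a_v+c_v)$.

If the class has size $b$, then $W\ge\sum_v\frac1{1+c_v}\ge b^2/n\ge1$. If it has size $o$, then $\sum_va_v=2(o-1)$, and concavity gives $\sum_v\sqrt{a_v}\ge s$. By the Cauchy--Schwarz inequality, $W\ge s^2/(n+o-2)$. Thus $W\ge\frac12$ if $s^2\ge n$, and $n/W\le(1+n^{-1/2})n^2/s^2$ otherwise.

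\emph{Case 2: some bichromatic edge $uv$ joins two non-leaves.} Then $W\ge\U_u+\U_v\ge\frac12$ by Lemma~\ref{lem:gap}. This completes the proof of the asymptotic statement.

Now let $o=b$. The claimed value is $\varphi=\frac{4o^2-o-2}{o+2}$. If $W\ge\min\{1,\frac12+\frac2{o+1}\}$, then the ratio is at most $\varphi$. For $o=2$ this holds because $\U(\ta)\le3=\varphi$. For $o\ge3$ we have $n/W\le\frac{4o(o+1)}{o+5}\le\varphi$, where the last inequality is equivalent to $7o^2-15o-10\ge0$.

So assume that $W$ is below this threshold. Then we are in Case~2. Every positive utility is at least $\frac1{o+1}$, so at most one vertex other than $u$ and $v$ has positive utility. It follows that there is exactly one monochromatic edge, and that it contains $u$ or $v$, say it is $vw$. Then $\U_u=0$, $\delta_v=2$ and $\U_v=\frac12$. Moreover, $\U_w<\frac12$ because $W<1$.

By Lemma~\ref{lem:gap}, every bichromatic edge between non-leaves must now contain $v$. Hence all neighbors of $u$ and $w$ other than $v$ are leaves, and $G$ is the double star above. There $W=\frac12+\frac1o$. Every edge has one end of degree at most $2$ and the other of degree at most $o$, so $L\ge\frac12+\frac1o$. The ratio is therefore at most $\varphi$.
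\end{proof}

\section{Conclusion and Open Problems}

The Price of Anarchy of Swap Schelling Games with two types on arbitrary graphs is now known exactly. Restricting the agents to local swaps guarantees neither convergence nor the existence of equilibria.

Our games without local equilibria are far from balanced and have very large degrees, and for $k\ge3$ their additional types consist of single agents. We do not know whether every balanced game has a local equilibrium. We also do not know the smallest maximum degree at which local equilibria can fail to exist; by Theorem~\ref{thm:fip}, it is at least five. Finally, for unbalanced games we have determined the Local Price of Anarchy only asymptotically.

\end{document}
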